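\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{rem}{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\THB}{\mathrm{TH}}


\begin{document}
\begin{titlepage}
\title{\bf PERMUTATION CAPACITY, SHANNON CAPACITY AND COMPLEMENTARY DISTANCE GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For $D\subseteq\N$ let $T(n,D)$ be the largest number of permutations of $[n]$
any two of which have, in some position, entries whose distance lies in $D$.
We show that the exponential growth rate of $T(n,D)$ is always within $\log e$
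of the Shannon capacity of the distance graph, and that the two are equal under
a general recurrence condition. In particular, the asymptotic form of the
K\"orner--Malvenuto conjecture holds for every bipartite distance graph with
infinitely many distances. It also holds for all regular bipartite graphs whose
degree tends to infinity. We then answer the question of K\"orner, Simonyi and
Sinaimeri on split strength: it is at most $\log e$, it is non-negative for
perfect graphs, and it can be $-\infty$. Finally, we determine all pairs of
exponents with which $T(n,D)$ and $T(n,\N\setminus D)$ can grow as powers of $n!$.
\end{abstract}
\end{titlepage}

\section{Introduction}

Two permutations of $[n]=\{1,\dots,n\}$, written as sequences, {\em collide} if
there is a position in which their entries are consecutive integers. Colliding
permutations cannot have their even entries in the same set of positions.
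K\"orner and Malvenuto conjectured that the resulting bound is exact.

\begin{conj}\label{conj:km} {\rm (\cite{KM})}
The largest set of pairwise colliding permutations of $[n]$ has
$\binom{n}{\lfloor n/2\rfloor}$ elements.
\end{conj}

Even the asymptotic form, that the answer is $2^{n-o(n)}$, is open. The exponent
of the best constructions is a little above $0.86$, see \cite{B+,KNN}.

K\"orner, Simonyi and Sinaimeri \cite{KSS} placed this puzzle in the following
setting. Two equally long sequences of vertices of a graph $G$ are
{\em $G$--different} if their entries in some position are adjacent. For a finite
graph $G$, let $T(G)$ be the largest number of pairwise $G$--different orderings
of $V(G)$. The graph with no vertices has $T=1$. For $D\subseteq\N$, the
{\em distance graph} $G(D)$ joins two integers when their distance is in $D$.
We write $G_n(D)$ for the graph it induces on $[n]$, and put
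$$T(n,D)=T(G_n(D)),\qquad \overline D=\N\setminus D .$$
Conjecture~\ref{conj:km} concerns $D=\{1\}$. Logarithms are binary.

We take up the two main themes of \cite{KSS}. The first is the connection with
Shannon capacity. In \cite{KSS} the exponent of growth is expressed as a capacity
for residue graphs, whose vertices fall into finitely many classes with identical
neighbourhoods. We prove that the exponent is within $\log e$ of the Shannon
capacity for {\em every} distance graph (Theorem~\ref{thm:gap}). We also give a
condition for equality that needs no periodicity and holds for arbitrarily sparse
sets (Theorem~\ref{thm:pers}). It shows that $T(n,D)=2^{n-o(n)}$ whenever $G(D)$
is bipartite and $D$ is infinite.

Golowich, Kim and Zhou \cite{GKZ} obtained $T(G)=2^{n-o(n)}$ for balanced
bipartite graphs of minimum degree $n/2-o(n)$, and for certain disjoint unions of
complete bipartite graphs. Theorem~\ref{thm:bip} contains both results and covers
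every regular bipartite graph of growing degree.

The second theme is complementation. The {\em split strength} of $D$ is defined
in \cite{KSS} as
$$\phi(D,\overline D)=\limsup_{n\to\infty}\frac1n\log
\frac{T(n,D)\,T(n,\overline D)}{n!},$$
and it is asked there whether it is always finite and non-negative. We show that
it never exceeds $\log e$, and that it is non-negative for perfect graphs
(Theorem~\ref{thm:pair}). In general the answer is no: there is a set $D$ for
which both $T(n,D)$ and $T(n,\overline D)$ are $(n!)^{o(1)}$
(Theorem~\ref{thm:slow}). The last result, Theorem~\ref{thm:region}, lists all
possible pairs of growth exponents.

We do not settle Conjecture~\ref{conj:km}. For the single distance $1$ our bounds
are weaker than those of \cite{B+,KNN}.

\section{Exponential growth}

For a finite graph $H$, let $\omega(H,t)$ be the largest number of pairwise
$H$--different sequences of length $t$, repeated entries being allowed. The
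Shannon capacity \cite{Sh} of $H$, in the convention of \cite{KSS}, is
$$C(H)=\lim_{t\to\infty}\frac1t\log\omega(H,t)=\sup_t\frac1t\log\omega(H,t).$$
We compare the two quantities
$$C(D)=\sup_m C(G_m(D)),\qquad R(D)=\lim_{n\to\infty}\frac1n\log T(n,D),$$
either of which may be infinite. The second is the {\em permutation capacity}.
The limit exists because concatenation gives $T(n+m,D)\ge T(n,D)T(m,D)$.

\begin{lem}\label{lem:shift}
If $m\le n$ and $t=n-m+1$, then $T(n,D)\ge e^{-t}\,\omega(G_m(D),t)$.
\end{lem}

\proof
Take $\omega(G_m(D),t)$ pairwise $G_m(D)$--different sequences of length $t$.
Choose $s_1,\dots,s_t$ independently and uniformly from $\{0,\dots,n-m\}$, and add
$s_i$ to the $i$-th entry of every sequence. The entries stay in $[n]$, and the
sequences stay pairwise $G(D)$--different.

In a fixed sequence the new entries are independent, and each is uniform on a set
of size $t$. They are therefore distinct with probability at least
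$t!/t^t\ge e^{-t}$. So for some choice of the $s_i$, at least an $e^{-t}$ fraction
of the sequences have distinct entries. Extend these arbitrarily to permutations
of $[n]$.
\hfill$\Box$

\begin{thm}\label{thm:gap}
For every $D\subseteq\N$,
$$C(D)-\log e\le R(D)\le C(D).$$
In particular, $T(n,D)$ is at most exponential in $n$ if and only if $G(D)$ has
finite Shannon capacity.
\end{thm}

\proof
We have $T(n,D)\le\omega(G_n(D),n)\le 2^{nC(D)}$. Letting $n\to\infty$ in
Lemma~\ref{lem:shift} gives $R(D)\ge C(G_m(D))-\log e$ for every $m$.
\hfill$\Box$

\medskip

The term $\log e$ is the cost of discarding sequences with a repeated entry. To
avoid it, we choose the shifts in the light of the entries already used. The
basic step is the following.

\begin{lem}\label{lem:prefix}
Let $W$ be a set of pairwise $G$--different sequences of the same length, each
having distinct entries. Let $G-w$ be obtained from $G$ by deleting the entries
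of $w$. Then
$$T(G)\ge\sum_{w\in W}T(G-w).$$
\end{lem}

\proof
Follow each $w\in W$ by every member of an optimal family for $G-w$. Two of the
resulting orderings are $G$--different in their prefixes if these are distinct,
and in their suffixes otherwise.
\hfill$\Box$

\medskip

In particular, deleting a vertex cannot increase $T$.

Call a finite graph $H$ {\em persistent} in $G(D)$ if, for every $k$, the graph
$G(D)$ has a subgraph isomorphic to $H$ whose vertices are pairwise more than $k$
apart. The subgraph need not be induced.

\begin{thm}\label{thm:pers}
If $H$ is persistent in $G(D)$, then $R(D)\ge C(H)$. Consequently, $R(D)=C(D)$
whenever all finite subgraphs of $G(D)$ are persistent.
\end{thm}

\proof
We use up the integers in many small random rounds, in the spirit of R\"odl's
nibble \cite{Ro}. Each round uses a copy of $H$ so widely spread that its vertices
have survived the earlier rounds independently.

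Fix $t$ and a nonempty set $W\subseteq V(H)^t$ of pairwise $H$--different
sequences. Put
$$c=\frac1t\log|W|,\qquad s=t\,|V(H)|.$$
It suffices to prove $R(D)\ge c$. We regard $G(D)$ as a graph on $\Z$, and for
finite $U\subseteq\Z$ we write $T(U)$ for the value of $T$ on the graph induced
by $U$.

Call a random set $U\subseteq\Z$ {\em local} if there are independent identically
distributed variables $\xi_x$, $x\in\Z$, a number $k$ and a function $f$ such that
$$x\in U\quad\Longleftrightarrow\quad f(\xi_{x-k},\dots,\xi_{x+k})=1 .$$
For such a set define
$$\rho(U)=\Pr(0\in U),\qquad
\tau(U)=\liminf_{n\to\infty}\frac1n\,\E\log T(U\cap[n])\ \ge 0.$$
The set $\Z$ is local, with $\rho(\Z)=1$ and $\tau(\Z)=R(D)$. We claim that for
every local $U$ there is a local $U'$ with
\begin{equation}\label{eq:round}
\rho(U')\le\rho(U)-\frac{\rho(U)^s}{4s^2},\qquad
\tau(U)\ge\tau(U')+c\,\bigl(\rho(U)-\rho(U')\bigr).
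\end{equation}
The theorem follows from this claim. Indeed, apply it repeatedly, starting from
$\Z$, to obtain $U_1,U_2,\dots$. Since $s$ is fixed, the first inequality forces
$\rho(U_j)\to0$. The second gives $R(D)\ge c\,(1-\rho(U_j))$ for every $j$.

To prove the claim, let $k$ be as in the definition of locality for $U$. By
persistence and translation invariance, there is a set $X$ of $s$ integers,
pairwise more than $2k$ apart, which is the union of $t$ disjoint copies of $H$
in $G(D)$. For $w\in W$ and $i\in\Z$, let $X_i(w)$ be the sequence whose $j$-th
entry is the vertex of the $j$-th copy corresponding to $w_j$, increased by $i$.
For fixed $i$, the sequences $X_i(w)$ have distinct entries, lie in $X+i$, and are
pairwise $G(D)$--different.

Independently of $U$ and of each other, mark each integer with probability
$1/(2s^2)$. Call $i$ {\em active} if
\begin{itemize}
\item $i$ is marked,
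\item $X+i$ is disjoint from $X+i'$ for every other marked $i'$, and
\item $X+i\subseteq U$.
\end{itemize}
Fewer than $s^2$ other translates of $X$ meet $X+i$, so the first two conditions
hold together with probability at least $1/(4s^2)$. The $s$ events making up the
third condition depend on disjoint sets of variables $\xi_x$. Hence the
probability $\pi$ that $i$ is active, which does not depend on $i$, satisfies
$$\pi\ge\frac{\rho(U)^s}{4s^2}.$$

Now choose $w^{(i)}\in W$ uniformly and independently for all $i\in\Z$. Form $U'$
by deleting from $U$ the entries of $X_i(w^{(i)})$ for every active $i$. The set
$U'$ is local with respect to the triples consisting of $\xi_x$, the mark of $x$
and $w^{(x)}$. The active translates are disjoint subsets of $U$ and each loses
$t$ points, so
$$\rho(U')=\rho(U)-t\pi .$$
This proves the first inequality in (\ref{eq:round}).

For the second, condition on $U$ and on the marks, and let $p$ be the number of
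active translates contained in $[n]$. Concatenating one sequence $X_i(w)$ for each
of them, in all possible ways, gives $|W|^p$ pairwise $G(D)$--different sequences
with distinct entries. Deleting from $U\cap[n]$ the entries of the sequence given
by the $w^{(i)}$ leaves a superset of $U'\cap[n]$. By Lemma~\ref{lem:prefix} and
the concavity of the logarithm,
$$\log T(U\cap[n])\ge p\log|W|+\E\log T(U'\cap[n]),$$
where the expectation is over the $w^{(i)}$. Remove the conditioning. Since
$\E p=\pi n-O(1)$, we obtain
$$\tau(U)\ge\tau(U')+\pi\log|W|=\tau(U')+c\,t\pi,$$
as required.
\hfill$\Box$

\begin{cor}\label{cor:col}
If $G(D)$ is $r$-colourable and $K_r$ is persistent in it, then
$T(n,D)=r^{n-o(n)}$. In particular, $T(n,D)=2^{n-o(n)}$ for every infinite $D$
with $G(D)$ bipartite.
\end{cor}

\proof
Sequences with the same pattern of colours are not $G(D)$--different, so
$C(D)\le\log r$. On the other hand $C(K_r)=\log r$. Finally, $K_2$ is persistent
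whenever $D$ is infinite.
\hfill$\Box$

\medskip

Thus every infinite set of odd distances, however sparse, gives the exponent
predicted by Conjecture~\ref{conj:km}. As another example, let $D$ be the set of
powers of $2$. The residues modulo $3$ colour $G(D)$ properly, and
$\{0,2^j,2^{j+1}\}$ is a triangle for every $j$. Hence $T(n,D)=3^{n-o(n)}$.

\begin{cor}\label{cor:bohr}
Let $S=-S$ be an open subset of the torus $\R^q/\Z^q$, let $\theta$ be a point of
the torus, and let $D=\{d\in\N\;|\;d\theta\in S\}$. Then $R(D)=C(D)$.
\end{cor}

\proof
There are arbitrarily large integers $a$ with $a\theta$ arbitrarily close to $0$.
Add such integers, increasing rapidly, to the vertices of a finite subgraph of
$G(D)$. The vertices move as far apart as we wish. Since $S$ is open and
symmetric, all the edges are preserved.
\hfill$\Box$

\medskip

For rational $\theta$ these are the distance graphs covered by the theorem of
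\cite{KSS} on residue graphs.

\section{Bipartite graphs}

There is also a quantitative bound that needs no translation invariance. For a
graph $G$ on $n$ vertices let
$$Q(G)=\Bigl\{x\in\R_{\ge0}^{V(G)}\;\Big|\;\sum_{v\in K}x_v\le1
\ \hbox{ for every clique }K\Bigr\}.$$
Applied to sequences of length one, Lemma~\ref{lem:prefix} says that
\begin{equation}\label{eq:point}
x(G):=\left(\frac{T(G-v)}{T(G)}\right)_{v\in V(G)}\in Q(G).
\end{equation}
Recursions of this kind were used by Sidorenko \cite{Si} to count linear
extensions, see also \cite{BBS}. The next proof uses the decomposition into cones
of Meyer \cite{Me}.

\begin{prop}\label{prop:vol}
Every graph satisfies $T(G)\ge 1/\vol Q(G)$.
\end{prop}

\proof
We use induction on $n$, the case $n=1$ being clear. Let $x=x(G)$. The face of
$Q(G)$ on which coordinate $v$ vanishes is $Q(G-v)$. The cone with apex $x$ over
this face lies in $Q(G)$ and has volume $x_v\,\vol Q(G-v)/n$.

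These $n$ cones have disjoint interiors: for a point $z$ interior to the cone of
$v$, the ratio $z_u/x_u$ has its unique minimum at $u=v$. Therefore
$$\vol Q(G)\ge\frac1n\sum_v\frac{T(G-v)\,\vol Q(G-v)}{T(G)}\ge\frac1{T(G)}.$$
\hfill$\Box$

\begin{thm}\label{thm:bip}
Let $G$ be bipartite with classes $A$ and $B$. Suppose that all degrees in $A$ are
at most $\Delta$, where $\Delta\ge1$, and let $d_b$ be the degree of $b\in B$. Then
$$T(G)\ge\prod_{b\in B}\binom{\Delta+d_b}{\Delta}^{1/\Delta}.$$
In particular, every $\Delta$-regular bipartite graph on $n$ vertices satisfies
$$2^{\,n\left(1-\frac{\log(4\Delta)}{4\Delta}\right)}\le
\binom{2\Delta}{\Delta}^{n/(2\Delta)}\le T(G)\le\binom{n}{n/2}.$$
\end{thm}

\proof
For $x\in[0,1]^A$ put $f_b(x)=1-\max\{x_a\;|\;a\hbox{ adjacent to }b\}$, with
$f_b=1$ if $b$ is isolated. Integrating out the coordinates in $B$ gives
$\vol Q(G)=\int\prod_b f_b$.

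We use Finner's inequality \cite{Fi}: if each coordinate of a product probability
space is an argument of at most $\Delta$ of the non-negative functions $f_b$, then
$\int\prod_b f_b\le\prod_b(\int f_b^\Delta)^{1/\Delta}$. In our case
$\int f_b^\Delta$ is the probability that, among $d_b+\Delta$ independent uniform
variables, $d_b$ specified ones are the smallest. This probability is
$\binom{\Delta+d_b}{\Delta}^{-1}$, and Proposition~\ref{prop:vol} gives the first
assertion.

In the regular case $|B|=n/2$ and
$\binom{2\Delta}{\Delta}\ge4^\Delta/(2\sqrt\Delta)$. The upper bound holds because
no two orderings in a family place $A$ in the same positions.
\hfill$\Box$

\medskip

In the regular case, the volume estimate is equivalent to a bound of Brightwell
and Tetali \cite{BT} on linear extensions. The lower bound on $T(G)$ is exact for
$K_{\Delta,\Delta}$. Theorem~\ref{thm:bip} applies, for instance, to hypercubes and
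to regular bipartite graphs of large girth and large degree. For distance graphs
it gives a bound that depends only on the number of distances.

\begin{cor}\label{cor:fin}
If $G(D)$ is bipartite and $|D|=k\ge1$, then
$$1-\frac{\log(8k)}{8k}\le R(D)\le1 .$$
\end{cor}

\proof
All degrees in $G_n(D)$ are at most $2k$, and all but $2\max D$ of them equal
$2k$. Apply Theorem~\ref{thm:bip} with $\Delta=2k$, taking for $B$ the larger class.
\hfill$\Box$

\section{Complementary graphs}

We turn to the split strength, beginning with what is true in the positive
direction. The upper bound below is a finite counterpart of Marton's inequality
\cite{Ma} for capacities within a type, and its proof uses the entropy splitting
argument of \cite{CKLMS}. The lower bound transfers Sidorenko's induction
\cite{Si} to permutation families.

\begin{thm}\label{thm:pair}
Let $G$ be a graph on $n$ vertices.
\begin{description}
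\item[(a)] $T(G)\,T(\overline G)\le n^n$.
\item[(b)] If $G$ is perfect, then $T(G)\,T(\overline G)\ge n!$.
\end{description}
\end{thm}

\proof
(a) Let $\THB(G)$ be the set of all vectors $(\langle h,u_v\rangle^2)_{v\in V(G)}$,
where $h$ and the $u_v$ are unit vectors in some Euclidean space and the vectors
of adjacent vertices are orthogonal. By a theorem of Gr\"otschel, Lov\'asz and
Schrijver \cite{GLS}, this set is compact and convex, and
\begin{equation}\label{eq:anti}
\THB(\overline G)=\{y\ge0\;|\;\langle y,z\rangle\le1\hbox{ for all }z\in\THB(G)\}.
\end{equation}

Let $x\in\THB(G)$ be given by $h$ and the $u_v$. As in \cite{Lo}, associate with an
ordering $v_1,\dots,v_n$ the unit vector $u_{v_1}\otimes\dots\otimes u_{v_n}$.
Orderings that are $G$--different receive orthogonal vectors. Each of these
vectors has squared inner product $\prod_v x_v$ with $h^{\otimes n}$. Bessel's
inequality gives
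\begin{equation}\label{eq:box}
T(G)\prod_v x_v\le1\qquad\hbox{for every }x\in\THB(G).
\end{equation}

Choose $x\in\THB(G)$ maximizing $\prod_v x_v$. All its coordinates are positive,
since $\THB(G)$ contains $(1/n,\dots,1/n)$. For $z\in\THB(G)$, differentiating
$\sum_v\log x_v$ in the direction $z-x$ gives $\sum_v z_v/x_v\le n$. By
(\ref{eq:anti}), the vector $y$ with $y_v=1/(nx_v)$ belongs to
$\THB(\overline G)$. Multiplying (\ref{eq:box}) for $G,x$ by the same inequality
for $\overline G,y$ proves (a).

\medskip

(b) For perfect $G$, the polytope $Q(G)$ is the convex hull of the indicator
vectors of the independent sets \cite{Ch}. These sets are the cliques of
$\overline G$. Hence $\langle x,y\rangle\le1$ for all $x\in Q(G)$ and
$y\in Q(\overline G)$. For the two points supplied by (\ref{eq:point}) this reads
$$T(G)\,T(\overline G)\ge\sum_v T(G-v)\,T(\overline{G-v}).$$
Every $G-v$ is perfect, so by induction the right side is at least $n\,(n-1)!$.
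\hfill$\Box$

\begin{cor}\label{cor:split}
For every $D$ we have $\phi(D,\overline D)\le\log e$. If all the graphs $G_n(D)$
are perfect, then also $\phi(D,\overline D)\ge0$.
\end{cor}

\hfill$\Box$

The bound in (b) is attained by complete graphs. All the complementary pairs
examined in \cite{KSS} consist of perfect graphs, which explains why no negative
split strength appeared there.

\section{Slow growth on both sides}

Say that a matrix $A$, with rows and columns indexed by $V(G)$, {\em fits} $G$ if
its diagonal entries are $1$ and $A(u,v)=0$ whenever $u$ and $v$ are adjacent. Let
$\rk_p(G)$ be the least rank of such a matrix over $\F_p$. Passing to a subgraph
does not increase $\rk_p$. The argument of Haemers \cite{Ha} gives
\begin{equation}\label{eq:rank}
T(G)\le\rk_p(G)^{|V(G)|}.
\end{equation}
Indeed, a family of pairwise $G$--different orderings indexes an identity
submatrix of $A^{\otimes|V(G)|}$.

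Alon \cite{Al} used the graphs of Frankl and Wilson \cite{FW} to make the rank of
a graph small over one field and that of its complement small over another. We
need such graphs to be {\em circulant}, that is, to have vertex set $\Z_r$ with
adjacency depending only on the difference. We also need the two fields to stay
fixed as $r$ grows. For the latter we use powers of $2$ and $3$, as in the work of
Grolmusz \cite{Gr}.

\begin{lem}\label{lem:circ}
For every $m\ge2$ there is a circulant graph $F_m$ such that
$$m!\le|V(F_m)|\le m^{2m},\qquad
\rk_2(F_m)\le m^{9\sqrt m},\qquad \rk_3(\overline{F_m})\le m^{9\sqrt m}.$$
\end{lem}

\proof
Let $q_1<\dots<q_m$ be the first $m$ primes and let $r$ be their product. Since
$i<q_i\le m^2$, we have $m!\le r\le m^{2m}$. For $x,y\in\Z_r$, let $w(x,y)$ be the
number of indices $i$ with $x\not\equiv y\pmod{q_i}$. It depends only on
$\pm(x-y)$, and it vanishes only for $x=y$.

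Let $u$ be a power of a prime $p$. For all integers $w\ge0$,
\begin{equation}\label{eq:lucas}
\sum_{j=0}^{u-1}(-1)^j\binom wj\equiv
\begin{cases}1&\hbox{if }u\mid w,\\ 0&\hbox{otherwise}\end{cases}\pmod p .
\end{equation}
This is clear for $w=0$. For $w\ge1$ the sum equals $(-1)^{u-1}\binom{w-1}{u-1}$,
and (\ref{eq:lucas}) follows from Lucas' theorem.

Let $A_u(x,y)$ be $1$ if $u\mid w(x,y)$, and $0$ otherwise. The matrix with entries
$\binom{w(x,y)}j$ is the sum, over the $j$-element sets $I\subseteq[m]$, of the
indicator matrices of the condition that $x\not\equiv y\pmod{q_i}$ for all
$i\in I$. Each of these has at most $\prod_{i\in I}q_i\le m^{2j}$ distinct rows. By
(\ref{eq:lucas}), the rank of $A_u$ over $\F_p$ is at most
$$\sum_{j<u}\binom mj m^{2j}\le m^{3u}.$$

Let $a$ be the least power of $2$, and $b$ the least power of $3$, exceeding
$\sqrt m$. Both are at most $3\sqrt m$, and $ab>m$. Join $x$ and $y$ in $F_m$ when
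$a\nmid w(x,y)$. Then $A_a$ fits $F_m$. If $x\ne y$ are not joined, then $w(x,y)$
is a positive multiple of $a$ smaller than $ab$, and so is not divisible by $b$.
Hence $A_b$ fits $\overline{F_m}$.
\hfill$\Box$

\medskip

One such graph already gives a negative split strength.

\begin{prop}\label{prop:finite}
For every real $K$ there is a finite set $D$ with
$-\infty<\phi(D,\overline D)<-K$.
\end{prop}

\proof
Let $r=|V(F_m)|$ and $b=m^{9\sqrt m}$. Let $D$ consist of those $d\in[r-1]$ that
are adjacent to $0$ in $F_m$. Reduction modulo $r$ maps edges of $G(D)$ to edges
of $F_m$, so $\rk_2(G_n(D))\le b$.

Cut $[n]$ into $\lceil n/r\rceil$ intervals of length at most $r$. On each of them
$G(\overline D)$ induces a subgraph of $\overline{F_m}$. A block diagonal matrix
therefore shows that $\rk_3(G_n(\overline D))\le b\lceil n/r\rceil$. By
(\ref{eq:rank}),
$$\phi(D,\overline D)\le\log\frac{e\,b^2}{r}\le\log\frac{e\,m^{18\sqrt m}}{m!},$$
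which tends to $-\infty$ with $m$.

The residue classes modulo $r$ are cliques of $G(\overline D)$. Permuting within
them gives $T(n,\overline D)\ge n!/r^n$, so $\phi(D,\overline D)\ge-\log r$.
\hfill$\Box$

\medskip

To control all values of $n$ with one set $D$, we place different circulant graphs
on the digits of a mixed radix expansion. When the graphs are $K_2$ and
$\overline{K_2}$, this is the construction used in \cite{KSS} for intermediate
growth.

Let $M_1,M_2,\dots$ be circulant graphs, $M_j$ having vertex set $\Z_{r_j}$ with
$r_j\ge2$. Put $N_0=1$ and $N_j=r_1\cdots r_j$. Given $d\in\N$, take the least $j$
with $N_j\nmid d$, and put $d$ in $D$ if $d/N_{j-1}$, reduced modulo $r_j$, is
adjacent to $0$ in $M_j$. We call $D$ the set {\em generated} by $M_1,M_2,\dots$.
Note that $\overline D$ is generated by $\overline{M_1},\overline{M_2},\dots$.

\begin{lem}\label{lem:digits}
Let $D$ be generated by $M_1,M_2,\dots$, and let $p$ be a prime.
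\begin{description}
\item[(a)] If $n\le N_k$, then $\log T(n,D)\le n\sum_{j\le k}\log\rk_p(M_j)$.
\item[(b)] If $n\ge N_k$ and $a$ of the graphs $M_1,\dots,M_k$ equal $K_2$, then
$$\log T(n,D)\ge(n-N_k+1)(a-\log e).$$
\end{description}
\end{lem}

\proof
Shift $[N_k]$ to $\{0,\dots,N_k-1\}$ and write its elements as
$x=\sum_{j\le k}x_jN_{j-1}$ with $0\le x_j<r_j$. Let $x\ne y$, and let $j$ be the
first index with $x_j\ne y_j$. Then $j$ is also the least index with
$N_j\nmid x-y$, and
$$(x-y)/N_{j-1}\equiv x_j-y_j\pmod{r_j}.$$
So $x$ and $y$ are adjacent in $G(D)$ exactly when $x_j$ and $y_j$ are adjacent in
$M_j$.

It follows that if $A_j$ fits $M_j$ for every $j\le k$, then
$A_1\otimes\dots\otimes A_k$ fits $G_{N_k}(D)$. Now (\ref{eq:rank}) gives (a).

The numbers whose digits vanish at all places with $M_j\ne K_2$ form a clique of
size $2^a$. Hence $\omega(G_{N_k}(D),t)\ge2^{at}$ for every $t$, and
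Lemma~\ref{lem:shift} gives (b).
\hfill$\Box$

\begin{thm}\label{thm:slow}
There is a set $D\subseteq\N$ such that, as $n\to\infty$,
$$\max\{T(n,D),\,T(n,\overline D)\}\le 2^{\,O\left(n\sqrt{\log n\,\log\log n}\right)}.$$
In particular, $\phi(D,\overline D)=-\infty$.
\end{thm}

\proof
Let $D$ be generated by the graphs $M_j=F_{2^j}$. For large $n$, take the least $k$
with $N_k\ge n$. Then $n>r_{k-1}\ge(2^{k-1})!$, so
$$k2^k=O(\log n),\qquad k=O(\log\log n).$$
Apply Lemma~\ref{lem:digits}(a) to $D$ with $p=2$ and to $\overline D$ with $p=3$.
By Lemma~\ref{lem:circ}, both $\frac1n\log T(n,D)$ and
$\frac1n\log T(n,\overline D)$ are at most
$$\sum_{j\le k}9j\,2^{j/2}=O\bigl(k2^{k/2}\bigr)
=O\bigl(\sqrt{\log n\,\log\log n}\bigr).$$
Since $\frac1n\log n!=\log n-O(1)$, the split strength is $-\infty$.
\hfill$\Box$

\medskip

The pairs of exponents found in \cite{KSS} have the form $(\alpha,1-\alpha)$ with
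$\alpha$ rational, and are exhibited along a subsequence of values of $n$. We can
now describe all possible pairs.

\begin{thm}\label{thm:region}
Let $\alpha,\beta$ be real numbers. There is a set $D\subseteq\N$ with
$$\lim_{n\to\infty}\frac{\log T(n,D)}{\log n!}=\alpha,\qquad
\lim_{n\to\infty}\frac{\log T(n,\overline D)}{\log n!}=\beta$$
if and only if $\alpha\ge0$, $\beta\ge0$ and $\alpha+\beta\le1$.
\end{thm}

\proof
The conditions are necessary by Theorem~\ref{thm:pair}(a).

Conversely, put $\gamma=1-\alpha-\beta$ and $\ell_m=\log|V(F_m)|$. By
Lemma~\ref{lem:circ}, $\ell_m=\Theta(m\log m)$, while $\log\rk_2(F_m)$ and
$\log\rk_3(\overline{F_m})$ are $o(\ell_m)$. We build a sequence of circulant
graphs in stages $m=2,3,\dots$. In stage $m$ we append
\begin{itemize}
\item $\lfloor\alpha m\ell_m\rfloor$ copies of $K_2$,
\item $\lfloor\beta m\ell_m\rfloor$ copies of $\overline{K_2}$, and
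\item $\lceil\gamma m\rceil$ copies of $F_m$.
\end{itemize}
Let $D$ be the set generated by this sequence.

Let $L_m$ be the logarithm of the product of the orders of all graphs appended up
to and including stage $m$. Stage $m$ contributes
$m\ell_m+O(\ell_m)$ to this quantity. Therefore
$$L_m\sim\sum_{i=2}^m i\ell_i,\qquad L_{m+1}\sim L_m,\qquad L_m-L_{m-1}\to\infty .$$
The number of copies of $K_2$ in these stages is $(\alpha+o(1))L_m$. Since
$\rk_2(K_2)=2$ and $\rk_2(\overline{K_2})=1$, the sum of $\log\rk_2$ over all
graphs in these stages is also $(\alpha+o(1))L_m$.

For large $n$, choose $m$ with $L_m<\log n\le L_{m+1}$. Lemma~\ref{lem:digits}(a),
applied at the end of stage $m+1$, gives
$$\log T(n,D)\le(\alpha+o(1))\,n\log n .$$
Since $2^{L_{m-1}}=o(n)$ and $L_{m-1}\sim\log n$, Lemma~\ref{lem:digits}(b),
applied at the end of stage $m-1$, gives
$$\log T(n,D)\ge(\alpha-o(1))\,n\log n .$$
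The same argument for the complementary sequence, with $\F_3$ in place of $\F_2$,
gives $\log T(n,\overline D)=(\beta+o(1))\,n\log n$.
\hfill$\Box$

\begin{rem}
{\rm By Corollary~\ref{cor:split}, the perfect distance graphs yield only pairs
with $\alpha+\beta=1$. The case $\gamma=0$ of the construction uses only $K_2$ and
$\overline{K_2}$, and realizes every such pair. We do not know whether the constant
$\log e$ is best possible in Theorem~\ref{thm:gap} or in Corollary~\ref{cor:split}.}
\end{rem}

\end{document}
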